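\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks
\newcommand{\cL}{{\cal L}}
\newcommand{\ROC}{\text{ROC}}
\newcommand{\AUC}{\text{AUC}}
\newcommand{\Eq}[1]{Eq.~(\ref{#1})}
\newcommand{\Sec}[1]{Sec.~\ref{#1}}
\newcommand{\App}[1]{App.~\ref{#1}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\artanh}{artanh}

\title{Optimal Binary Discrimination Through\\ Next-to-Next-to-Leading Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The likelihood ratio sets the best performance that a jet classifier can reach. Its receiver operating characteristic (ROC) curve has so far been expanded to next-to-leading order (NLO) in the strong coupling, with real emission projected onto Born phase space. We show that the projected result is only an upper bound on the optimal background efficiency, and we derive the optimum itself. We give a formula valid to all orders, with explicit coefficients for the ROC curve and the area under it (AUC) through next-to-next-to-leading order (NNLO). To be optimal at order $\alpha_s^N$, a classifier needs the likelihood ratio with $n$ extra subjets to only $\lfloor (N-n)/2\rfloor$ loops. For a continuously distributed Born likelihood, the optimal NLO coefficient is infrared finite if and only if signal and background have the same Born color correlations and linear gluon polarizations. Boosted $H\to b\bar b$ versus $g\to b\bar b$ fails this test. Its optimum improves on the published NLO result by a logarithm of the resolution, whose coefficient we calculate analytically. For scalar versus unpolarized vector decays to $b\bar b$, we obtain the optimal three-subjet ROC curve and AUC through NNLO in closed form.
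\end{abstract}

\section{Introduction}

How well can two classes of jets be told apart? By the Neyman--Pearson lemma \cite{NP}, the answer is the receiver operating characteristic (ROC) curve of the likelihood ratio. This limit has been estimated with generative models, but the estimates depend on the model \cite{Geuskens,Pang}. It is therefore useful to calculate it directly in quantum chromodynamics (QCD), in an expansion that can be improved order by order.

Larkoski began this program for fixed-order perturbation theory \cite{Larkoski}. He gave general formulas for the ROC curve and the area under it (AUC) through next-to-leading order (NLO). For boosted $H\to b\bar b$ versus $g\to b\bar b$ he found $\AUC=7/16-15.7\,\alpha_s/2\pi$, where a smaller AUC is better. The approach was developed further in Refs.~\cite{Lectures,Top,Hgg}. Its formulas require a map from real-emission phase space to Born phase space, and they depend on that map. An optimum cannot depend on such a choice.

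Several other works are closely related. The jet color ring is built from the ratio of soft-emission matrix elements \cite{Ring}. Ref.~\cite{Hgg} objected that these matrix elements are not normalizable, and argued that a consistent expansion involves their difference. Ref.~\cite{Lectures} noted that collinear emission cancels in that difference, while soft emission probes the flow of color. Likelihood ratios have been constructed at logarithmic accuracy in Refs.~\cite{Soper,Metodiev,Kasieczka,Bright}, and NLO event weights are used in the matrix element method \cite{Campbell,Martini,Haisch}. To our knowledge, none of these works gives the fixed-order expansion of the optimal ROC curve.

We derive that expansion here, with explicit results through next-to-next-to-leading order (NNLO). The starting point is that events with different numbers of resolved subjets are different outcomes. On an event with an extra subjet, the coupling cancels between numerator and denominator of the likelihood ratio. Such an event is rare, but its likelihood differs from the Born value at order one. We find that the formula of Ref.~\cite{Larkoski} describes the projected Born classifier, and exceeds the optimum by an explicit non-negative integral. That integral also gives a necessary and sufficient condition for infrared finiteness.

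The statistical tools that we use are standard. They are the Legendre duality of ROC curves \cite{Reid}, the pairwise form of the AUC \cite{CLV}, and the margin argument for approximate classifiers \cite{MT,AT}.

In \Sec{sec:general} we derive the general formulas and the infrared criterion. In \Sec{sec:hg} we apply them to $H\to b\bar b$ versus $g\to b\bar b$ at NLO. In \Sec{sec:hv} we solve scalar versus vector discrimination through NNLO, and we conclude in \Sec{sec:conc}. The appendices contain the integrals and the two-loop input. All numbers are evaluations of analytic expressions.

\section{The Optimal ROC Curve Through NNLO}\label{sec:general}

Let $a=\alpha_s/2\pi$. We cluster each event with an infrared and collinear (IRC) safe algorithm, down to a dimensionless transverse momentum resolution $\kappa$. The data are the number $n$ of subjets beyond the Born multiplicity and their on-shell phase space point $\Phi_n$. For signal and background, $X=S,B$, the normalized densities are
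\begin{align}\label{eq:dens}
p_{X,n}(\Phi_n)=a^n\sum_{k\geq0}a^k\,p^{(k)}_{X,n}(\Phi_n)\,,\qquad
\int d\Phi\,p_X\equiv\sum_n\int d\Phi_n\,p_{X,n}=1\,.
\end{align}
Each coefficient is a finite exclusive jet cross section. It includes unresolved radiation and the expansion of the normalization, and we call $k$ its loop order. There is no problem of normalizability at finite $\kappa$. We always expand in $a$ at fixed $\kappa$, and take $\kappa\to0$ afterwards in each coefficient.

On $\Phi_n$ the likelihood ratio is
\begin{align}
\hat\cL=\frac{p_{B,n}}{p_{S,n}}=\cL_n+{\cal O}(a)\,,\qquad \cL_n\equiv\frac{p^{(0)}_{B,n}}{p^{(0)}_{S,n}}\,.
\end{align}
We write $\cL_\text{tree}$ for the observable that equals $\cL_n$ on $\Phi_n$. We write $f(\lambda)$ for the density of $\cL_0$ on the Born signal sample.

As in any fixed-order expansion of a cut, some regularity is needed. We assume the following.
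\begin{enumerate}
\item[(i)] The series in \Eq{eq:dens} are asymptotic, with coefficients and remainders bounded by multiples of $p^{(0)}_{S,n}$.
\item[(ii)] For each $n$, the ratio $\hat\cL$ and its truncations have conditional signal densities that are bounded uniformly at small $a$. These densities are smooth near the threshold $\lambda$ of interest, and $f(\lambda)>0$.
\end{enumerate}
For the ROC curve, boundedness in (ii) is needed only near $\lambda$. The NLO formulas need less, as noted below.

\subsection{Perturbative Expansion of the Legendre Transform}

A selection $0\leq T(\Phi)\leq1$ has efficiencies $\epsilon_X=\int d\Phi\,p_XT$. With $(w)_+=\max(w,0)$, they obey
\begin{align}\label{eq:F}
\lambda\,\epsilon_S-\epsilon_B\leq F(\lambda)\equiv\int d\Phi\,(\lambda p_S-p_B)_+\,,
\end{align}
with equality for $T=\Theta(\lambda-\hat\cL)$. The derivative $F'$ is the signal cumulative distribution of $\hat\cL$. The least background efficiency at signal efficiency $x$ is therefore
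\begin{align}\label{eq:leg}
\ROC(x)=\max_\lambda\,[\lambda x-F(\lambda)]\,.
\end{align}
The slope of this curve is the maximizing $\lambda$. Two integrations by parts then give
\begin{align}\label{eq:auc}
\AUC=\int_0^1dx\,(1-x)\,\lambda(x)=\frac12\int_0^\infty d\lambda\,\big[1-F'(\lambda)\big]^2\,.
\end{align}
Equations (\ref{eq:F})--(\ref{eq:auc}) are exact and do not use (i) or (ii).

The function $F$ is a sum over multiplicities, so no map between phase spaces is required to expand it. Define $w_n^{(k)}=\lambda p^{(k)}_{S,n}-p^{(k)}_{B,n}$ and $\tilde w_n=\sum_{k\geq1}a^kw_n^{(k)}$. Taylor expansion of the positive part gives
\begin{align}\label{eq:Fall}
F=\sum_na^n\int d\Phi_n\left[\big(w_n^{(0)}\big)_++\tilde w_n\,\Theta\big(w_n^{(0)}\big)+\sum_{m\geq2}\frac{\tilde w_n^m}{m!}\,\delta^{(m-2)}\big(w_n^{(0)}\big)\right].
\end{align}
The first coefficients of $F=\sum_ka^kF^{(k)}$ are
\begin{align}
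F^{(0)}&=\int d\Phi_0\,\big(w_0^{(0)}\big)_+\,,\qquad F^{(0)\prime\prime}=f\,,\\
F^{(1)}&=\int d\Phi_0\,w_0^{(1)}\,\Theta(\lambda-\cL_0)+\int d\Phi_1\,\big(w_1^{(0)}\big)_+\,,\label{eq:F1}\\
F^{(2)}&=\int d\Phi_0\,w_0^{(2)}\,\Theta(\lambda-\cL_0)+\int d\Phi_1\,w_1^{(1)}\,\Theta(\lambda-\cL_1)
+\int d\Phi_2\,\big(w_2^{(0)}\big)_++\frac f2\,\langle\ell^2\rangle_\lambda\,.\label{eq:F2}
\end{align}
Here
\begin{align}
\ell=\frac{p^{(1)}_{B,0}-\cL_0\,p^{(1)}_{S,0}}{p^{(0)}_{S,0}}
\end{align}
is the one-loop correction to the likelihood on $\Phi_0$, and $\langle\cdot\rangle_\lambda$ is the Born signal average at fixed $\cL_0=\lambda$. The last term of \Eq{eq:F2} is the $m=2$ term of \Eq{eq:Fall}, because $w_0^{(1)}=-p^{(0)}_{S,0}\,\ell$ on the surface $\cL_0=\lambda$.

The positive part is a Lipschitz function. By dominated convergence, \Eq{eq:F1} and the NLO results below therefore hold with an $o(a)$ error whenever \Eq{eq:dens} holds in the $L^1$ norm and $\cL_0$ has a density.

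\subsection{The ROC Curve and Its Area}

Let $\tilde F=F-F^{(0)}$, and fix $\lambda=\lambda_0(x)$ by the Born condition $F^{(0)\prime}(\lambda)=x$. Consider the Legendre transform $\ROC_s$ of $F^{(0)}+s\tilde F$. Its maximum lies at $\lambda_0(y)$, where
\begin{align}
y=x-s\,\tilde F'\big(\lambda_0(y)\big)\,,\qquad \partial_s\ROC_s(x)=-\tilde F\big(\lambda_0(y)\big)\,.
\end{align}
Lagrange's inversion formula, with $\partial_x=f^{-1}\partial_\lambda$, gives
\begin{align}
\tilde F\big(\lambda_0(y)\big)=\tilde F(\lambda)+\sum_{m\geq1}\frac{(-s)^m}{m!}\,\partial_x^{m-1}\frac{\tilde F'(\lambda)^{m+1}}{f(\lambda)}\,.
\end{align}
Integrating over $s\in[0,1]$ yields the ROC curve to all orders. For the AUC, we expand the square in \Eq{eq:auc} and integrate the cross term by parts, using $\tilde F(0)=0$. The results are
\begin{align}
\ROC(x)&=\ROC^{(0)}(x)-\tilde F+\sum_{m\geq2}\frac{(-1)^m}{m!}\left(\frac1f\frac{\partial}{\partial\lambda}\right)^{m-2}\frac{(\tilde F')^m}{f}\,,\label{eq:rocall}\\
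\AUC&=\AUC^{(0)}-\int_0^\infty d\lambda\,f\,\tilde F+\frac12\int_0^\infty d\lambda\,(\tilde F')^2\,.\label{eq:aucall}
\end{align}

Through NNLO these can be written in terms of ordinary distributions. Let $\Sigma_X^{(k)}(\lambda)$ be the coefficient of $a^k$ in the cumulative distribution of the fixed observable $\cL_\text{tree}$. Equations (\ref{eq:F1}) and (\ref{eq:F2}) state that
\begin{align}
F^{(1)}&=\lambda\Sigma_S^{(1)}-\Sigma_B^{(1)}\,,\qquad F^{(1)\prime}=\Sigma_S^{(1)}-f\langle\ell\rangle_\lambda\,,\\
F^{(2)}&=\lambda\Sigma_S^{(2)}-\Sigma_B^{(2)}+\frac f2\langle\ell^2\rangle_\lambda\,.
\end{align}
The coefficients of the optimal ROC curve are then
\begin{align}
\ROC^{(1)}&=\Sigma_B^{(1)}-\lambda\Sigma_S^{(1)}\,,\label{eq:roc1}\\
\ROC^{(2)}&=\Sigma_B^{(2)}-\lambda\Sigma_S^{(2)}+\frac{\big(\Sigma_S^{(1)}\big)^2}{2f}-\Sigma_S^{(1)}\langle\ell\rangle_\lambda
-\frac f2\Big(\langle\ell^2\rangle_\lambda-\langle\ell\rangle_\lambda^2\Big)\,,\label{eq:roc2}
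\end{align}
and those of the optimal AUC are
\begin{align}\label{eq:auc12}
\AUC^{(1)}=-\int_0^\infty d\lambda\,fF^{(1)}\,,\qquad
\AUC^{(2)}=-\int_0^\infty d\lambda\,fF^{(2)}+\frac12\int_0^\infty d\lambda\,\big(F^{(1)\prime}\big)^2\,.
\end{align}
Thus an NNLO calculation of a single observable, together with two averages over Born phase space, determines the NNLO optimum.

The last integral in \Eq{eq:auc12} includes values of $\lambda$ outside the range of $\cL_0$. These describe layers of width ${\cal O}(a)$ at $x=0$ and $x=1$. Integrating \Eq{eq:roc2} over $x$ would miss them.

\subsection{The Loop Order Needed in the Classifier}

Reaching the optimum takes fewer loops than predicting it. Let $O_N$ be the observable that, on $\Phi_n$ with $n\leq N$, equals $\hat\cL$ truncated after
\begin{align}
k_n=\left\lfloor\frac{N-n}{2}\right\rfloor
\end{align}
loops. It may be chosen arbitrarily for $n>N$. Take the cut $T=\Theta(\lambda-O_N)$ with signal efficiency $x$, breaking any ties at random. By \Eq{eq:leg}, $\ROC(x)\geq\lambda x-F(\lambda)$, and so
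\begin{align}
0\leq\epsilon_B-\ROC(x)\leq F(\lambda)-(\lambda\epsilon_S-\epsilon_B)
=\int d\Phi\,p_S\,|\lambda-\hat\cL|\,\big|\Theta(\lambda-\hat\cL)-T\big|\,.
\end{align}
The integrand vanishes unless $\lambda$ lies between $\hat\cL$ and $O_N$. On $\Phi_n$ this forces $|\lambda-\hat\cL|={\cal O}(a^{k_n+1})$, which by (ii) has probability ${\cal O}(a^{n+k_n+1})$. The contribution is therefore ${\cal O}(a^{n+2k_n+2})$, and $n+2k_n+2\geq N+1$. Events with $n>N$ have probability ${\cal O}(a^{N+1})$ in both samples. Hence
\begin{align}\label{eq:half}
\ROC_{O_N}(x)=\ROC(x)+{\cal O}(a^{N+1})\,.
\end{align}

In particular, tree-level matrix elements give an optimal classifier through NLO. At NNLO the only addition is $\ell$, whose benefit is the variance term in \Eq{eq:roc2}. Two-loop amplitudes are not needed in the classifier until order $a^4$.

\subsection{The Gain over the Projected Likelihood}

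Let $\pi:\Phi_1\to\Phi_0$ be an IRC safe map, which we also use to merge unresolved emissions. In our notation, the NLO result of Ref.~\cite{Larkoski}, Eq.~(2.32), is
\begin{align}\label{eq:proj}
\ROC^{(1)}_\pi=-\int d\Phi_0\,w_0^{(1)}\,\Theta(\lambda-\cL_0)-\int d\Phi_1\,w_1^{(0)}\,\Theta(\lambda-\cL_0\circ\pi)\,.
\end{align}
It is independent of $\kappa$, and it is the NLO coefficient for the classifier $\cL_0\circ\pi$. When we subtract $\ROC^{(1)}=-F^{(1)}$, the integral over $\Phi_0$ cancels, whatever the virtual correction is. What remains is
\begin{align}
\ROC^{(1)}_\pi-\ROC^{(1)}&=\int d\Phi_1\,p^{(0)}_{S,1}\,D_\lambda(\cL_1,\cL_0\circ\pi)\geq0\,,\label{eq:gaproc}\\
\AUC^{(1)}_\pi-\AUC^{(1)}&=\int d\Phi_1\,p^{(0)}_{S,1}\,D(\cL_1,\cL_0\circ\pi)\geq0\,,\label{eq:gapauc}
\end{align}
where
\begin{align}
D_\lambda(L,L_0)&=|L-\lambda|\;\Theta\big[(L-\lambda)(\lambda-L_0)\big]\,,\\
D(L,L_0)&=\int d\lambda\,f\,D_\lambda=F^{(0)}(L)-F^{(0)}(L_0)-(L-L_0)\,F^{(0)\prime}(L_0)\,.
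\end{align}

For almost every Born point, $f$ has positive weight immediately on both sides of $\cL_0$. At such points $D(L,\cL_0)>0$ for all $L\neq\cL_0$. The projected AUC is therefore optimal at NLO only if $\cL_1=\cL_0\circ\pi$ almost everywhere, that is, only if the emission carries no additional information. In every other case the optimum is strictly better.

\subsection{Removing the Resolution}\label{sec:ir}

We now take $\kappa\to0$. We assume that the Born partons are massless, that their species are recorded, and that the species agree between the two samples. Any other colored lines have fixed directions outside the measured region.

Consider the sector in which the extra parton is merged with Born parton $i$. In terms of its energy fraction $\xi$, angle $\theta$ and azimuth $\phi$, write
\begin{align}
d\Phi_1\,p^{(0)}_{X,1}=d\Phi_0\,p^{(0)}_{X,0}\;\frac{d\xi}{\xi}\frac{d\theta^2}{\theta^2}\frac{d\phi}{2\pi}\,h_X(\xi,\theta,\phi)\,.
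\end{align}
We use the standard property on which local subtraction rests \cite{FKS,CS}. The function $h_X$ extends to $\xi=0$ and $\theta=0$ and is H\"older continuous with some exponent $\beta>0$. We take the bounds to be integrable over $\Phi_0$.

The limits are given by tree-level factorization \cite{CS}. Let $\zeta$ be a stereographic coordinate for the gluon direction. The soft emission measure is
\begin{align}\label{eq:soft}
2\,\frac{d\xi}{\xi}\frac{d^2\zeta}{\pi}\,K_X\,,\qquad
K_X=\sum_{i,j}\frac{C^X_{ij}}{(\zeta-\zeta_i)(\bar\zeta-\bar\zeta_j)}\,,\qquad
C^X_{ij}=\langle{\bf T}_i\cdot{\bf T}_j\rangle_X\,,
\end{align}
where the average is over the normalized Born color state. The collinear measure is $(d\theta^2/\theta^2)\,d\xi\,(d\phi/2\pi)\,P_X$. For a quark, $P_X$ does not depend on $X$. For a gluon with linear polarization of degree $\Pi_X$ along $\phi_X$, set $\chi_X=1+\Pi_X\cos2(\phi-\phi_X)$. Then
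\begin{align}\label{eq:coll}
P_X^{gg}=2C_A\left[\frac{\xi}{1-\xi}+\frac{1-\xi}{\xi}+\xi(1-\xi)\chi_X\right],\qquad
P_X^{q\bar q}=T_R\big[1-2\xi(1-\xi)\chi_X\big]\,,
\end{align}
with $\xi<1/2$ for identical gluons.

The integrand of \Eq{eq:gapauc} is $G(\xi,\theta)=h_S\,D(\cL_0h_B/h_S,\cL_0)$, where we suppress $\phi$. This is a Lipschitz function of $(h_S,h_B)$, because it is an average of positive parts and linear terms. Hence $G$ is H\"older continuous. Also $G(0,0)=0$, since both $h_S$ and $h_B$ equal twice the Casimir of parton $i$ at that corner. It follows that, for some constant $M$,
\begin{align}
G(\xi,0)\leq M\xi^\beta\,,\quad G(0,\theta)\leq M\theta^\beta\,,\quad
|G(\xi,\theta)-G(0,\theta)-G(\xi,0)|\leq2M\min(\xi,\theta)^\beta\,.
\end{align}
The last combination is integrable without a cutoff. An emission is resolved when $\xi\theta$ exceeds $\kappa$ times a $\kappa$-independent factor. So $G(0,\theta)$ is multiplied by $\log(1/\kappa)$ and $G(\xi,0)$ by $2\log(1/\kappa)$, up to convergent integrals. We obtain
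\begin{align}
\AUC^{(1)}&=\AUC^{(1)}_\pi-\Gamma\log\frac1\kappa+{\cal O}(1)\,,\label{eq:logdiv}\\
\Gamma&=2\int d\Phi_0\,p^{(0)}_{S,0}\left[\int\frac{d^2\zeta}{\pi}\,K_S\,D\!\left(\cL_0\frac{K_B}{K_S},\cL_0\right)
+\sum\int d\xi\,\frac{d\phi}{2\pi}\,P_S\,D\!\left(\cL_0\frac{P_B}{P_S},\cL_0\right)\right].\label{eq:Gamma}
\end{align}
The sum runs over the splittings of the Born gluons. Replacing $D$ by $D_\lambda$ gives the corresponding coefficient $\gamma(x)$ for the ROC curve, and $\Gamma=\int_0^1dx\,\gamma(x)$.

No term in \Eq{eq:Gamma} is negative. Thus $\Gamma=0$ exactly when $K_S=K_B$ and $P_S=P_B$ almost everywhere. If $K_S=K_B$ on an open set, analytic continuation extends the equality to independent $\zeta$ and $\bar\zeta$. Taking residues at $\zeta=\zeta_i$ and $\bar\zeta=\bar\zeta_j$ then gives $C^S_{ij}=C^B_{ij}$. By \Eq{eq:coll}, $P_S=P_B$ means equal linear polarizations. If $\Gamma=0$, the integral in \Eq{eq:gapauc} is bounded and monotonic in $\kappa$, so it converges. This establishes the following criterion.

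\begin{quote}
\emph{When the Born likelihood has a density, the optimal NLO coefficient of the AUC has a finite limit as $\kappa\to0$ if and only if, at almost every Born point, signal and background have the same color correlators $\langle{\bf T}_i\cdot{\bf T}_j\rangle$ and the same linear polarization for every gluon.}
\end{quote}

Identical final-state particles are therefore not enough. When the criterion fails, no IRC safe classifier is optimal at NLO. Any such classifier has a finite NLO coefficient, and is beaten by $\cL_\text{tree}$ at sufficiently small $\kappa$.

When the criterion holds and $K_S>0$, we have $\cL_1\to\cL_0$ in every singular limit. The correction $\ell$ also has a finite limit, because its dependence on $\kappa$ is a convergent integral of $h_B-h_S$. If we always cluster to at most one extra subjet, $\cL_\text{tree}$ is then IRC safe at $\kappa=0$, and \Eq{eq:roc2} is finite by the usual cancellation of real and virtual divergences.

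\section{Example: Boosted Higgs Decay versus Gluon Splitting}\label{sec:hg}

We now revisit the example of Ref.~\cite{Larkoski}, with the same collinear approximation, mass constraint and cuts. The signal is $H\to b\bar b$ and the background is $g\to b\bar b$.

\subsection{Leading Order}

Let $z$ be the smaller energy fraction. The variable $c=1-2z$ is uniform on $[0,1]$ for the signal. The Born results are \cite{Larkoski}
\begin{align}
\cL_0=\frac34(1+c^2)\,,\qquad\lambda=\frac34(1+x^2)\,,\qquad\ROC^{(0)}=\frac{3x+x^3}{4}\,,\qquad\AUC^{(0)}=\frac7{16}\,.
\end{align}

\subsection{Next-to-Leading Order}

The correlator $\langle{\bf T}_b\cdot{\bf T}_{\bar b}\rangle$ is $-C_F$ for the Higgs and $C_A/2-C_F$ for the gluon. The criterion of \Sec{sec:ir} fails, so the full likelihood ratio of this problem is not IRC safe. There is no final-state Born gluon, and only the soft term of \Eq{eq:Gamma} contributes.

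Place the quarks at $\zeta=\pm1$ and the rest of the event at infinity. Set $u=|\zeta|^2$ and $\sigma=2C_F/C_A=8/9$. Then \Eq{eq:soft} gives
\begin{align}
K_H=\frac{4C_F}{|\zeta^2-1|^2}\,,\qquad\frac{K_g}{K_H}=1+\frac{u-1}{2\sigma}\,.
\end{align}
The combination $(1+u)/2=(\theta_{bg}^2+\theta_{\bar bg}^2)/\theta_{b\bar b}^2$ is the color ring of Ref.~\cite{Ring}. So the ratio of soft matrix elements does enter the optimal classifier, multiplied by $\cL_0$.

We first accept gluons in a disk $u<U$, with $U>1+2\sigma$. The azimuthal average of $|\zeta^2-1|^{-2}$ is $|u^2-1|^{-1}$. The likelihood $\cL_0K_g/K_H$ crosses $\lambda$ at
\begin{align}
u_*=1+2\sigma\,\frac{x^2-c^2}{1+c^2}\in[1-\sigma,\,1+2\sigma]\,.
\end{align}
The emission reverses the Born decision if $c>x$ and $u<u_*$, or if $c<x$ and $u>u_*$. In these regions $D_\lambda=\cL_0|u-u_*|/2\sigma$. Therefore
\begin{align}
\gamma(x)=\frac{3C_A}{2}\left[\int_x^1dc\,(1+c^2)\int_0^{u_*}du\,\frac{u-u_*}{u^2-1}+\int_0^xdc\,(1+c^2)\int_{u_*}^Udu\,\frac{u-u_*}{u^2-1}\right].
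\end{align}
A primitive in $u$ is $\frac12(1-u_*)\log|u-1|+\frac12(1+u_*)\log(u+1)$. With $\eta(v)=v\log|v|$, we find
\begin{align}
\gamma(x)&=2C_A\,\ROC^{(0)}(x)\log(U+1)+2C_F\,x^3\log\frac{U+1}{U-1}+\frac{3C_A}{2}\int_0^1dc\,\sgn(c-x)\,\psi\,,\label{eq:gamma}\\
\psi&=\eta\big(1+\sigma x^2+(1-\sigma)c^2\big)+\eta\big(\sigma(c^2-x^2)\big)-(1+c^2)\log\frac{1+c^2}{2}\,.\label{eq:psi}
\end{align}
Integration over $x$ gives
\begin{align}\label{eq:GammaU}
\Gamma(U)=\frac78\,C_A\log(U+1)+\frac{C_F}{2}\log\frac{U+1}{U-1}+\frac32\,C_A\,{\cal C}\,.
\end{align}
The constant ${\cal C}$ is evaluated in \App{app:C}, where we show that $-0.5446<{\cal C}<-0.5419$.

\subsection{Comparison with the Projected Result}

The JADE requirement of Ref.~\cite{Larkoski} has no effect on a soft gluon. Its angular cut, $\max[\theta_{bg}^2,\theta_{\bar bg}^2]<8\theta_{b\bar b}^2$, reads $|\zeta\pm1|^2<32$. This region contains the disk with $U=(4\sqrt2-1)^2$ and is contained in the disk with $U=31$. The integrand is non-negative, so \Eq{eq:GammaU} bounds $\Gamma$ on both sides:
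\begin{align}\label{eq:hgfinal}
\AUC=\frac7{16}+\frac{\alpha_s}{2\pi}\left[\AUC^{(1)}_\pi-\Gamma\log\frac1\kappa+{\cal O}(1)\right]+\cdots\,,\qquad5.8<\Gamma<6.8\,.
\end{align}

At small $\kappa$, each factor of 10 in resolution lowers the NLO coefficient by between 13 and 16. This is comparable to the entire coefficient $\AUC^{(1)}_\pi=-15.7$ reported in Ref.~\cite{Larkoski}. The effect is present at finite boost, and is distinct from the logarithm of the boost noted there.

We have not evaluated the ${\cal O}(1)$ term. It is fixed by the tree-level integral in \Eq{eq:gapauc}, which shows that the total gain is non-negative at every $\kappa$. The truncation in \Eq{eq:hgfinal} is reliable only while $a\Gamma\log(1/\kappa)$ is small compared with $7/16$. Finer resolution requires resummation.

\section{Example: Scalar versus Vector Decay}\label{sec:hv}

We next solve a problem through NNLO. The signal is again $H\to b\bar b$. The background is the decay of an unpolarized color-singlet vector $V$ of the same mass $m$. We use the currents $\bar bb$ and $\bar b\gamma^\mu b$ in massless QCD with $n_f$ flavors, and set $\mu=m$.

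Both decays are isotropic in the rest frame, so $\cL_0=1$. The projected classifier is then a constant, with $\AUC=1/2$. Assumption (ii) does not hold, and we work directly from the exact \Eq{eq:auc}.

\subsection{The Three-Body Likelihood}

Let $y_1=s_{bg}/m^2$, $y_2=s_{\bar bg}/m^2$ and $y=1-y_1-y_2$. The tree-level densities in $dy_1\,dy_2$ are \cite{Larkoski,ESW}
\begin{align}\label{eq:3body}
p^{(0)}_{H,1}=C_F\,\frac{1+y^2}{y_1y_2}\,,\qquad
p^{(0)}_{V,1}=C_F\,\frac{(1-y_1)^2+(1-y_2)^2}{y_1y_2}=p^{(0)}_{H,1}-2C_F\,.
\end{align}
Hence
\begin{align}
\cL_1=1-t\,,\qquad t=\frac{2y_1y_2}{1+y^2}\in[0,1/2]\,,\qquad p^{(0)}_{H,1}=\frac{2C_F}{t}\,.
\end{align}

We reduce each event to three massless subjets with an IRC safe flavored algorithm, such as that of Ref.~\cite{BSZ}. The softest subjet without net $b$ flavor is called the gluon, or the softest subjet if all are flavored. The data are $(y_1,y_2)$, except that all events with $t<\kappa^2$ share one unresolved bin. We seek the optimum among all classifiers of these data.

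\subsection{Discrimination Through Next-to-Next-to-Leading Order}

Let $\rho$ be the likelihood ratio of the unresolved bin. Resolved events have $\hat\cL=1-t+{\cal O}(a)$ with $t>\kappa^2$, whereas $\rho=1+{\cal O}(a)$. At small coupling the unresolved bin is thus the most background-like outcome. It holds all but ${\cal O}(a)$ of the probability, so for fixed $0<x<1$,
\begin{align}\label{eq:rochv}
\ROC(x)=1-\rho\,(1-x)\,.
\end{align}

The signal mean of $\hat\cL$ is one, which gives $\int_0^\rho d\lambda\,F'=\rho-1$. Below $\rho$, only resolved events contribute to $F'$. Expanding the square in \Eq{eq:auc}, and then taking $\kappa\to0$, we find through order $a^2$
\begin{align}\label{eq:auchv}
\AUC=1-\frac\rho2+\frac12\int_0^\rho d\lambda\,(F')^2=1-\frac\rho2+\frac{a^2}{2}\,J\,,\qquad J=\int_0^{1/2}dt\,N(t)^2\,.
\end{align}
Here $N(t)$ is the integral of $p^{(0)}_{H,1}$ over the region above $t$. In \App{app:J} we show that
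\begin{align}\label{eq:J}
J=C_F^2\left(-1+2\pi+2\log2-2\log^22+\zeta_2+\frac74\zeta_3\right).
\end{align}

It remains to find $\rho$. Up to powers of $\kappa$, the cut $t<\kappa^2$ selects two back-to-back quark jets with soft and collinear radiation. In this limit the rate factorizes into a hard coefficient $|C_X|^2$ and a soft and collinear factor \cite{BFLS}. The second factor depends on the algorithm and on $\kappa$, but it is the same for both currents. If $R_X$ is the total width divided by its Born value, then
\begin{align}\label{eq:rhodef}
\lim_{\kappa\to0}\rho=\frac{|C_V|^2}{|C_H|^2}\,\frac{R_H}{R_V}=1+a\rho_1+a^2\rho_2+{\cal O}(a^3)\,.
\end{align}
The published results collected in \App{app:loops} give $\rho_1=C_F$ and
\begin{align}\label{eq:rho2}
\rho_2=C_F^2\left(7-\frac52\zeta_2-9\zeta_3\right)+C_FC_A\left(\frac{277}{72}+\frac92\zeta_2+\frac92\zeta_3\right)-C_Fn_f\left(\frac{11}{36}+\zeta_2\right).
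\end{align}
The first coefficient can be checked independently. By unitarity it is the integral of $p^{(0)}_{H,1}-p^{(0)}_{V,1}=2C_F$ over a triangle of area $1/2$.

Equations (\ref{eq:rochv}) and (\ref{eq:rhodef}) give the optimal ROC curve through NNLO. The optimal AUC is
\begin{align}\label{eq:hvfinal}
\AUC=\frac12-\frac{C_F}{2}\,a-a^2\bigg[&C_F^2\left(4-\pi-\log2+\log^22-\frac74\zeta_2-\frac{43}{8}\zeta_3\right)\\
&+C_FC_A\left(\frac{277}{144}+\frac94\zeta_2+\frac94\zeta_3\right)-C_Fn_f\left(\frac{11}{72}+\frac{\zeta_2}{2}\right)\bigg]+\cdots\,.\nonumber
\end{align}
It is finite and does not depend on the clustering algorithm. For $n_f=5$,
\begin{align}
\AUC=\frac12-\frac23\,\frac{\alpha_s}{2\pi}-11.36\left(\frac{\alpha_s}{2\pi}\right)^2+\cdots\,.
\end{align}
At $\alpha_s=0.113$ the successive approximations are $0.5$, $0.4880$ and $0.4843$. The separation is weak, and the NNLO term is about $30\%$ of the NLO term. A classifier that also resolves a fourth subjet may do better at order $a^2$. For that larger class, \Eq{eq:hvfinal} is an upper bound on the optimal AUC.

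\section{Conclusions}\label{sec:conc}

We have derived the perturbative expansion of the optimal ROC curve and AUC to all orders at finite resolution, and given the coefficients through NNLO. Already at NLO the result improves on the projected formula of Ref.~\cite{Larkoski}, by the integral in \Eq{eq:gapauc}. That integral is finite exactly when the Born color correlations and linear gluon polarizations agree. For $H\to b\bar b$ versus $g\to b\bar b$ it grows with the logarithm of the resolution. A fixed-order limit on tagging performance for this problem must therefore specify the resolution at which it applies.

Two calculations remain. The constant in \Eq{eq:hgfinal} requires numerical integration of known three-body matrix elements. The NNLO coefficient for the same problem follows from Eqs.~(\ref{eq:roc2}) and (\ref{eq:auc12}), but requires the NNLO distribution of $\cL_\text{tree}$ in gluon splitting. By \Eq{eq:half}, the classifier that attains this optimum needs only tree-level and one-loop input, so it could serve as a benchmark for learned taggers on subjet data.

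\appendix

\section{Phase Space Integrals}

\subsection{The Soft Constant}\label{app:C}

We need ${\cal C}=\int_0^1dx\int_0^1dc\,\sgn(c-x)\,\psi$, with $\psi$ given in \Eq{eq:psi}. The third term of $\psi$ contributes
\begin{align}
-\int_0^1dc\,(2c-1)(1+c^2)\log\frac{1+c^2}{2}=\frac\pi3-\frac{29}{36}-\frac{\log2}{2}\,.
\end{align}
For the second term, we use the symmetry $c\leftrightarrow x$ and set $x=cv$:
\begin{align}
2\sigma\int_0^1dc\,c^3\int_0^1dv\,(1-v^2)\log\big[\sigma c^2(1-v^2)\big]=\sigma\left(\frac{\log4\sigma}{3}-\frac{13}{18}\right).
\end{align}
At $\sigma=8/9$ these two contributions sum to $-0.37105$.

For the first term, let $q=\sigma x^2+(1-\sigma)c^2\in[0,1]$ and expand $\eta(1+q)$ in $q$. Its contribution is
\begin{align}
W&=m_1+\sum_{n\geq2}\frac{(-1)^n\,m_n}{n(n-1)}\,,\\
m_n&=\frac1{2n+2}\sum_{j=0}^n\binom nj\sigma^j(1-\sigma)^{n-j}\left(\frac1{2j+1}-\frac1{2n-2j+1}\right).
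\end{align}
The remainder of $\eta(1+q)$ after order $N$ has a derivative of sign $(-1)^{N-1}$. Since $\sigma>1/2$, $q$ is smaller at a point with $c>x$ than at its mirror image. The integrated remainder thus has sign $(-1)^N$, and successive partial sums bracket $W$.

The first five values of $-m_n$ are $0.12963$, $0.10370$, $0.07894$, $0.06133$ and $0.04881$. They give $-0.1735<W<-0.1709$, and hence the bounds on ${\cal C}$ quoted after \Eq{eq:GammaU}.

\subsection{The Three-Body Term at NNLO}\label{app:J}

Let $A(t)$ be the area of the part of the Dalitz triangle below $t$. From $p^{(0)}_{H,1}=2C_F/t$,
\begin{align}\label{eq:Jred}
J=4C_F^2\int\frac{dA(t)\,dA(t')}{\max(t,t')}=4C_F^2\int\frac{d(A^2)}{t}=4C_F^2\left[\frac12+\int_0^{1/2}dt\,\frac{A^2}{t^2}\right].
\end{align}
Set $k=1-2t$ and $T=\artanh k$. The region above $t$ is $(y_1-y_2)^2<ky^2-2y+k$, and so
\begin{align}
\frac12-A=\int_0^1dy\,\sqrt{(ky^2-2y+k)_+}=\frac{k-(1-k^2)T}{2k^{3/2}}\,,\qquad
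\frac At=\frac{(1+k)T}{k^{3/2}}-\frac1{\sqrt k\,(1+\sqrt k)}\,.
\end{align}
With $k=s^2$, \Eq{eq:Jred} becomes $J=2C_F^2(1+I_1-4I_2+2I_3)$, where
\begin{align}
I_1&=\int_0^1dk\left[\frac{(1+k)^2T^2}{k^3}-\frac1k\right],\qquad
I_2=\int_0^1ds\left[\frac{(1+s^2)T}{s^3(1+s)}-\frac1s\right],\\
I_3&=\int_0^1ds\left[\frac1{s(1+s)^2}-\frac1s\right]=-\frac12-\log2\,.
\end{align}
The subtracted poles cancel in this combination.

In $I_1$ we use $T$ as the integration variable. The three terms of $(1+k)^2$ give
\begin{align}
I_1=\left(\frac32-\log2\right)+\frac{\pi^2}{3}+\frac78\zeta_3\,.
\end{align}
In $I_2$ we use $(1+s^2)/[s^3(1+s)]=s^{-3}-s^{-2}+2s^{-1}-2(1+s)^{-1}$, together with
\begin{align}
\int_0^1ds\left(\frac T{s^3}-\frac1s\right)&=\frac{1-\log2}{2}\,,&\int_0^1ds\,\frac T{s^2}&=\frac\pi4+\frac{\log2}{2}\,,\\
\int_0^1ds\,\frac Ts&=\frac{\pi^2}{16}\,,&\int_0^1ds\,\frac T{1+s}&=\frac{\pi^2}{32}-\frac{\log^22}{8}\,.
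\end{align}
The first three follow from the power series of $T$. For the fourth, write $2T=\log(1+s^2)-\log(1-s)-\log(1+s)$. Against $ds/(1+s)$, these logarithms integrate to $\frac34\log^22-\frac{\pi^2}{48}$, $\frac12\log^22-\frac{\pi^2}{12}$ and $\frac12\log^22$. Therefore
\begin{align}
I_2=\frac12-\log2-\frac\pi4+\frac{\pi^2}{16}+\frac{\log^22}{4}\,,
\end{align}
and \Eq{eq:J} follows.

\section{Two-Loop Input}\label{app:loops}

In this appendix $\bar a=\alpha_s/4\pi=a/2$. The couplings are renormalized in the $\overline{\text{MS}}$ scheme. The hard matching coefficients of both currents are given in Ref.~\cite{Hard}. At spacelike momentum transfer, with $\mu^2=-q^2$, their ratio is
\begin{align}
\frac{C_V}{C_H}&=1-6C_F\,\bar a+c_2\,\bar a^2+\cdots\,,\\
c_2&=C_F^2\left(\frac{111}{8}+13\zeta_2\right)+C_FC_A\left(-\frac{5269}{72}-13\zeta_2+18\zeta_3\right)+C_Fn_f\left(\frac{365}{36}+2\zeta_2\right).
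\end{align}

The combination $C_V/(y_bC_H)$ does not depend on $\mu$, where $y_b$ is the Yukawa coupling. This fixes the continuation to $q^2=\mu^2=m^2$, for which $\log(-q^2/\mu^2)=-i\pi$. We use $d\log y_b/d\log\mu^2=-3C_F\bar a+\cdots$ and $\beta_0=\frac{11}3C_A-\frac23n_f$. Terms linear in the logarithm only contribute to the phase at this order, and
\begin{align}
\left|\frac{C_V}{C_H}\right|^2=1-12C_F\,\bar a+\big(2c_2+36C_F^2+3\pi^2C_F\beta_0\big)\,\bar a^2+\cdots\,.
\end{align}

The total widths are \cite{RV,RH,Chetyrkin}
\begin{align}
R_V&=1+3C_F\,\bar a+\bar a^2\left[-\frac32C_F^2+C_FC_A\left(\frac{123}{2}-44\zeta_3\right)+C_Fn_f\,(-11+8\zeta_3)\right],\\
R_H&=1+17C_F\,\bar a+\bar a^2\bigg[C_F^2\left(\frac{691}{4}-36\zeta_2-36\zeta_3\right)+C_FC_A\left(\frac{893}{4}-22\zeta_2-62\zeta_3\right)\nonumber\\
&\hspace{4cm}+C_Fn_f\left(-\frac{65}{2}+4\zeta_2+8\zeta_3\right)\bigg]\,.
\end{align}
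Inserting these in \Eq{eq:rhodef} gives
\begin{align}
\rho=1+2C_F\,\bar a+\bar a^2\bigg[&C_F^2\,(28-10\zeta_2-36\zeta_3)+C_FC_A\left(\frac{277}{18}+18\zeta_2+18\zeta_3\right)\nonumber\\
&-C_Fn_f\left(\frac{11}{9}+4\zeta_2\right)\bigg]+\cdots\,,
\end{align}
which is \Eq{eq:rho2} after setting $\bar a=a/2$.

\end{document}
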